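\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\LARGE\bfseries A Short Proof of Osipov's Theorem\\[0.2em]
on Squares and Mixed Products\par}
\vspace{0.6em}
{\itshape A Negative Answer to Mykhaylyuk's Problem~42 in ZFC\par}
\vspace{0.6em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.}
Let $X=[-1,1]^{\omega_1}$, and let $E$ be $c_{00}(\omega_1)$ with the weak
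topology given by $\ell_\infty(\omega_1)$. Osipov proved from
$\mathfrak b>\omega_1$ that all separately continuous real functions on
$X^2$ and on $E^2$ are of the first Baire class, while the natural pairing
on $X\times E$ is not. We give a short proof for the same spaces and the
same function. An elementary identity between sets replaces the
approximation by multilinear forms and polynomials, and the assumption on
$\mathfrak b$ is no longer needed.
\end{quote}
\noindent{\small\textbf{Keywords.} Separately continuous function; first
Baire class; weak topology; $F_\sigma$-set; countable chain condition.\par}
\smallskip
\noindent{\small\textbf{2020 Mathematics Subject Classification.}
54C08, 54C30, 26A21.\par}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The following question was entered in the Lviv Scottish Book by
V.~Mykhaylyuk in 2022; we take it from~\cite{Osipov}.
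\begin{tcolorbox}[colback=blue!3,colframe=blue!50!black,sharp corners,
  boxrule=0.45pt]
\textbf{Question (Mykhaylyuk, Problem 42).}
Suppose that $\SC(Z^2,\R)\subseteq B_1(Z^2)$ holds for each of two
completely regular spaces $Z=X$ and $Z=Y$. Does it follow that
$\SC(X\times Y,\R)\subseteq B_1(X\times Y)$?
\end{tcolorbox}
\noindent We write $\SC$ for the separately continuous real functions on a
product. A real function lies in $B_1$ if some sequence of continuous
functions converges to it pointwise.

Osipov~\cite{Osipov} gave a counterexample under the hypothesis
$\mathfrak b>\omega_1$ on the bounding number. The difficult step is a
finite-dimensional criterion for membership in $B_1(E)$. It is proved there
by approximating multilinear forms with trigonometric kernels, passing to
polynomials by inclusion--exclusion, and diagonalizing three times with the
help of $\mathfrak b>\omega_1$. We construct no approximating functions for
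this step. Instead we show that preimages of open sets are $F_\sigma$ in a
coarser metrizable topology. The argument works in ZFC, so
Theorem~\ref{main} answers the question unconditionally.

The example, the statement of the criterion and its application to $E^2$
are Osipov's. So is the use, in this problem, of real labels for the
ordinals and of the largest index in a support. The new step is
Lemma~\ref{coding}. It is in the spirit of the theorem of Kunen and Rao that
rectangles generate all subsets of $\omega_1^2$ as a $\sigma$-algebra
\cite{Kunen,Rao,BBM}, and it uses the standard coding of a closed set by the
basic open sets that miss it. Sections~\ref{squares} and~\ref{example}
consist of known arguments, given in full and credited where they occur.

Let $E$ be the vector space of finitely supported real families
$a=(a_\alpha)_{\alpha<\omega_1}$, with the coarsest topology that makes all
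the functionals
\[
 L_b(a)=\sum_{\alpha<\omega_1}b_\alpha a_\alpha,
 \qquad b\in\ell_\infty(\omega_1),
\]
continuous. For finite $A\subseteq\omega_1$, the vectors supported in $A$
form a subspace $E_A$ homeomorphic to $\R^A$. The unit vectors $e_\alpha$
belong both to $E$ and to the cube $X=[-1,1]^{\omega_1}$.

Besides the Stone--Weierstrass theorem and partitions of unity on metric
spaces, we use two textbook results.
\begin{itemize}
\item[(A)] \emph{The Lebesgue--Hausdorff theorem}
\cite[Section~24.B]{Kechris}. A real function on a separable metrizable
space is in $B_1$ if and only if the preimage of every open set is
$F_\sigma$.
\item[(B)] \emph{Products of separable spaces}
\cite[Section~2.3]{Engelking}. A product of at most $2^{\aleph_0}$
separable spaces is separable. Any product of separable spaces is ccc, that
is, its disjoint families of nonempty open sets are countable.
\end{itemize}

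\section{Coding a family of compact sets}

For $T\subseteq\omega_1$ put $a(T)=\sum_{\alpha\in T}a_\alpha$. This is a
continuous linear functional of $a\in E$. Fix an injection
$t:\omega_1\to\R$, and let $\cI$ be the countable family of preimages under
$t$ of open intervals with rational endpoints. Since supports are finite,
\begin{equation}\label{isolate}
 \text{if }\beta\in\supp a,\text{ then }
 I\cap\supp a=\{\beta\}\text{ for some }I\in\cI.
\end{equation}

Given a countable family $\cC\supseteq\cI$ of subsets of $\omega_1$, let
$\tau(\cC)$ be the topology induced by the linear map
\[
 E\to\R^{\cC},\qquad a\mapsto(a(T))_{T\in\cC}.
\]
This map is continuous, and it is injective by \eqref{isolate}. Hence
$\tau(\cC)$ is separable, metrizable and coarser than the topology of $E$.

Call a subset of $E$ \emph{admissible} if it is $F_\sigma$ in some
$\tau(\cC)$. Enlarging $\cC$ preserves $F_\sigma$-sets, so a single $\cC$
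serves for any countably many admissible sets. In particular, a countable
union of admissible sets is admissible.

\begin{lemma}\label{coding}
For any compact sets $K_\beta\subseteq E$, $\beta<\omega_1$, the set
\[
 S=\{a\in E: a\in K_\beta\text{ for some }\beta\in\supp a\}
\]
is admissible.
\end{lemma}

\begin{proof}
Let $\cU$ be a countable base of $\tau(\cI)$. Put
\[
 B_U=\{\beta<\omega_1:K_\beta\cap U=\varnothing\}\quad(U\in\cU),
 \qquad
 \cC=\cI\cup\{I\cap B_U:I\in\cI,\ U\in\cU\}.
\]
For $I\in\cI$, the set
\[
 S_I=\{a:a(I)\ne0\}\cap
 \bigcap_{U\in\cU}\{a:a\notin U\text{ or }a(I\cap B_U)=0\}
\]
is the intersection of an open and a closed set in the metrizable topology
$\tau(\cC)$, and so is $F_\sigma$ there. It remains to check that
$S=\bigcup_{I\in\cI}S_I$.

Let $a\in K_\beta$ with $\beta\in\supp a$, and take $I$ as in
\eqref{isolate}. Then $a(I)=a_\beta\ne0$. If $a\in U\in\cU$, then $U$ meets
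$K_\beta$, so $\beta\notin B_U$ and $a(I\cap B_U)=0$. Thus $a\in S_I$.

Now let $a\notin S$. The finitely many sets $K_\beta$, $\beta\in\supp a$,
omit $a$, and by compactness they are $\tau(\cI)$-closed. Choose $U\in\cU$
that contains $a$ and misses all of them. Then $\supp a\subseteq B_U$, so
$a(I\cap B_U)=a(I)$ for every $I$. Hence $a$ lies in no $S_I$.
\end{proof}

\section{The finite-dimensional criterion in ZFC}

Under $\mathfrak b>\omega_1$, the next statement is
\cite[Theorem~3.1]{Osipov}.

\begin{theorem}\label{criterion}
A function $f:E\to\R$ belongs to $B_1(E)$ if and only if
$f|_{E_A}\in B_1(E_A)$ for all finite $A\subseteq\omega_1$.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, let $G\subseteq\R$ be open. By (A),
each set $f^{-1}(G)\cap E_A$ is $F_\sigma$ in the Euclidean space $E_A$,
hence $\sigma$-compact. For $\beta<\omega_1$ there are only countably many
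finite sets $A\subseteq[0,\beta]$, so we can write
\[
 \{a\in f^{-1}(G):\supp a\subseteq[0,\beta]\}
 =\bigcup_{n\in\N}K_{\beta,n}
\]
with compact, possibly empty, sets $K_{\beta,n}$. Every nonzero
$a\in f^{-1}(G)$ belongs to this union for $\beta=\max\supp a$. Therefore
\[
 f^{-1}(G)\setminus\{0\}=\bigcup_{n\in\N}
 \{a\in E:a\in K_{\beta,n}\text{ for some }\beta\in\supp a\}.
\]
By Lemma~\ref{coding}, and since $\{0\}$ is $\tau(\cI)$-closed, $f^{-1}(G)$
is admissible.

Choose one $\cC$ that serves for all open intervals $G$ with rational
endpoints. Then the preimage of every open set is $F_\sigma$ in
$\tau(\cC)$. By (A), $f$ is the pointwise limit of a sequence of
$\tau(\cC)$-continuous functions, and these are continuous on $E$.
\end{proof}

\section{Separate continuity on the two squares}\label{squares}

Both squares are reduced to the following theorem of Rudin~\cite{Rudin},
whose proof we recall.

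\begin{lemma}\label{rudin}
For every topological space $Z$ and every metric space $M$ we have
$\SC(Z\times M,\R)\subseteq B_1(Z\times M)$.
\end{lemma}

\begin{proof}
Let $F$ be separately continuous. For each $n$, take a locally finite
partition of unity $(\varphi_{n,i})_i$ on $M$ such that each set
$\{\varphi_{n,i}>0\}$ has diameter below $1/n$ and contains a point
$y_{n,i}$. The function
$F_n(z,y)=\sum_i\varphi_{n,i}(y)F(z,y_{n,i})$ is continuous. Its value at
$(z,y)$ is a convex combination of values $F(z,y')$ with $y'$ within $1/n$
of $y$, so $F_n\to F$ pointwise.
\end{proof}

\begin{corollary}\label{Esquare}
$\SC(E^2,\R)\subseteq B_1(E^2)$.
\end{corollary}

\begin{proof}
Split $\omega_1$ into two parts of cardinality $\omega_1$, and reindex each
by $\omega_1$. A bounded family on $\omega_1$ is the same as a pair of
bounded families on the parts, so this gives a homeomorphism $E\to E^2$. It
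maps each finite-dimensional coordinate subspace onto a product
$E_A\times E_B$ with $A$ and $B$ finite. On these products a separately
continuous function is in $B_1$ by Lemma~\ref{rudin}, so
Theorem~\ref{criterion} applies.
\end{proof}

The case of the cube goes back to Moran~\cite{Moran}; see also the account
in~\cite{Mykhaylyuk}.

\begin{corollary}\label{Xsquare}
$\SC(X^2,\R)\subseteq B_1(X^2)$.
\end{corollary}

\begin{proof}
Let $F$ be separately continuous. By (B), $X$ has a countable dense set
$D$. By the Stone--Weierstrass theorem, each $F(x,\cdot)$ is a uniform
limit of polynomials in the coordinates, so it depends on countably many
coordinates. Hence there is a countable $C\subseteq\omega_1$ such that
\[
 F(x,y)=F(x,\pi y)\qquad(x\in D,\ y\in X),
\]
where $\pi:X\to X$ sets the coordinates outside $C$ to zero. By continuity
in $x$, this holds for all $x\in X$. The space $\pi(X)\cong[-1,1]^C$ is
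metrizable. Apply Lemma~\ref{rudin} on $X\times\pi(X)$ and compose with
$\mathrm{id}\times\pi$.
\end{proof}

\section{The counterexample in ZFC}\label{example}

The proof of the next lemma combines the ccc of $E$, verified as
in~\cite{Osipov}, with the argument of
\cite[Proposition~2.5]{Mykhaylyuk}. A general result in this direction is
due to Vera~\cite{Vera}.

\begin{lemma}\label{vanish}
If $g:X\times E\to\R$ is continuous, then $g(e_\alpha,\cdot)=g(0,\cdot)$
for all but countably many $\alpha<\omega_1$.
\end{lemma}

\begin{proof}
For a Hamel basis $H$ of $\ell_\infty(\omega_1)$, the map
$a\mapsto(L_b(a))_{b\in H}$ embeds $E$ in $\R^H$. By linear independence,
the image projects onto every finite subproduct, so it is dense. Thus $E$
is ccc by (B), since the ccc passes to dense subspaces.

Fix $\varepsilon>0$. Call a nonempty open set $W\subseteq E$ \emph{small}
if, for all but finitely many $\alpha$,
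\begin{equation}\label{small}
 |g(e_\alpha,\cdot)-g(0,\cdot)|\le\varepsilon
\end{equation}
holds throughout $W$. Every neighborhood of $0$ in $X$ contains all but
finitely many $e_\alpha$. So continuity of $g$ at $(0,a)$ gives each
$a\in E$ a base of small neighborhoods. A maximal disjoint family of small
sets therefore has dense union, and it is countable by the ccc. Thus, for
all but countably many $\alpha$, inequality \eqref{small} holds on a dense
subset of $E$, and hence on all of $E$. Now take $\varepsilon=1/k$ for
$k=1,2,\ldots$.
\end{proof}

\begin{theorem}\label{main}
The following holds in ZFC. The spaces $X=[-1,1]^{\omega_1}$ and $Y=E$ are
completely regular, and
\[
 \SC(X^2,\R)\subseteq B_1(X^2),\qquad \SC(Y^2,\R)\subseteq B_1(Y^2).
\]
The pairing $h(x,a)=\sum_{\alpha<\omega_1}x_\alpha a_\alpha$ lies in
$\SC(X\times Y,\R)\setminus B_1(X\times Y)$.
\end{theorem}

\begin{proof}
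Both spaces embed in powers of $\R$, so they are completely regular. The
two inclusions are Corollaries~\ref{Xsquare} and~\ref{Esquare}. The pairing
is separately continuous because $h(x,\cdot)=L_x$ and $h(\cdot,a)$ is a
linear function of finitely many coordinates.

If $h$ were the pointwise limit of continuous functions $h_n$, then
Lemma~\ref{vanish} would give an $\alpha<\omega_1$ with
$h_n(e_\alpha,\cdot)=h_n(0,\cdot)$ for all $n$. Evaluating at $e_\alpha$
and passing to the limit, we would get
\[
 1=h(e_\alpha,e_\alpha)=h(0,e_\alpha)=0.\qedhere
\]
\end{proof}

\section*{Use of AI}
\addcontentsline{toc}{section}{Use of AI}
This note was written by Claude, an AI system. It has not been refereed or
formally verified.

\end{document}
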